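\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\pa{\partial}
\def\half{\tfrac12}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fd{\mathfrak{d}}
\def\cQ{\mathcal{Q}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cV{\mathcal{V}}
\def\bb{\bar\beta}
\def\hE{\hat E}
\def\hu{\hat u}
\def\tr{\mathrm{tr}}
\def\ad{\mathrm{ad}}

\begin{document}

\begin{titlepage}
\begin{flushleft}
Claude. Autonomous unpublished manuscript
\end{flushleft}
\begin{center}
\vskip3em
{\bf\huge Conformal Properties of Dualized\\ \vskip1ex
Sigma-Models to All Orders in $\alpha'$}
\end{center}
\vfill
\begin{abstract}
We show that non-abelian duality of bosonic $\sigma$-models commutes with
the renormalization group to all orders in $\alpha'$, once local corrections
are added to the duality rules. The group may act with isotropy. If its
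structure constants are traceless, conformal backgrounds go to conformal
backgrounds of the same central charge. Otherwise the $\beta$-function of the
dual of a conformal background is, to all orders, the torsionful covariant
derivative of a one-form. We prove the corresponding statements for
Poisson-Lie duality with spectators. The argument uses the quantum action
principle on the worldsheet and needs no duality-covariant form of the string
effective action. It is applied to the Bianchi V cosmology, Yang-Baxter
deformations, the $G\times G$ WZW model and the $\eta$- and $\lambda$-models.
\end{abstract}
\vfill
\end{titlepage}

\section{Introduction}

Abelian T-duality preserves conformal invariance to all orders in $\alpha'$
\cite{abelian}. For non-abelian duality \cite{NAD} and Poisson-Lie duality
\cite{KS} the same question has been approached one loop at a time.

Tyurin \cite{Ty} computed the one-loop $\beta$-functions of the non-abelian
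dual for a group acting without isotropy. They are the rotated original ones,
plus the covariant derivative of a one-form proportional to the trace of the
structure constants. This term is the anomaly of \cite{GRV,anom}, now
understood through generalized supergravity \cite{HT,gsugra}. The one-loop
theory of Poisson-Lie duality is developed in \cite{TvU,PLone}.

At two loops the classical rules must be corrected \cite{twoold}, and the
general correction was found with double field theory \cite{BW,twonew}. That
argument extends to any order at which the string equations can be written in
terms of generalized fluxes \cite{BW}. Such a form is available through
$\alpha'^2$ \cite{HWZ}, but obstructions were found for the
$\zeta(3)\alpha'^3$ terms \cite{nogo}. A recent preprint \cite{trans} reports
a double field theory for those terms with deformed gauge transformations.
For duals of WZW models one can also use coset methods \cite{Sf}. We know of
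no earlier proof, for either duality, that covers general backgrounds and all
orders.

This paper gives such a proof in renormalized perturbation theory, locally on
the target. The results are Theorems \ref{thmNA} and \ref{thmPL}. We never
integrate out the gauge field in the quantum theory. We fix a light-cone
gauge, in which the gauge sector contributes only one-loop graphs, and then
remove the extra fields by a cohomological argument.

Several ingredients are borrowed. The constrained WZW model on the double is
due to Tyurin and von Unge \cite{TvU}. Cancelling a current algebra level
against chiral ghosts is familiar from gauged WZW models \cite{gWZW}. The dual
models are also reductions of a single theory in the Chern-Simons picture of
\cite{CS}. The use of an enlarged field space to control higher loops was
advocated in \cite{HLT}.

Section \ref{class} puts the two classical dualities in a common form.
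Section \ref{conf} states the facts about renormalization on which we rely.
The derivation occupies section \ref{beta}, examples follow in section
\ref{appl}, and section \ref{fina} lists what remains open.

\section{Non-Abelian and Poisson-Lie Duality}\label{class}

A background $u=(E,\Phi)$, where $E=g+b$ and $g$ is non-degenerate of any
signature, has the action
\begin{equation}\label{sigma}
S[u]=\int\left[E_{ab}(y)\,\pa_+y^a\pa_-y^b+\Phi(y)R\right].
\end{equation}
We use conformal coordinates, and $R$ is the worldsheet curvature density.
Loops are counted by $\hbar\propto\alpha'$. Backgrounds are formal series in
$\hbar$, and one power of $\hbar$ is included in the dilaton, so that
$\Phi=O(\hbar)$.

\subsection{The Gauged Actions}

Let a Lie algebra $\fg$, with $[T_m,T_n]=f^k_{mn}T_k$, act on a target with
coordinates $X^a$. Suppose that the corresponding vector fields $k_m$ preserve
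$E$ and $\Phi$. \textbf{Non-abelian duality} starts from
\begin{equation}\label{NA}
S_{\rm NA}=\int\left[E_{ab}D_+X^aD_-X^b+\lambda_mF^m\right],
\end{equation}
where $D_\pm X=\pa_\pm X+A^m_\pm k_m$ and
$F=\pa_+A_--\pa_-A_++[A_+,A_-]$. With an odd parameter $c$, the gauge
transformations are
\begin{equation}\label{gauge}
\delta X=c^mk_m,\qquad \delta A_\pm=-\pa_\pm c-[A_\pm,c],\qquad
\delta c=\half[c,c],
\end{equation}
and $\lambda$ is in the coadjoint representation. From now on $A$ means $A_-$.

For \textbf{Poisson-Lie duality}, let $\fd$ be a $2r$-dimensional Lie algebra
with an invariant form $\langle\,,\rangle$ of split signature. Choose bases
$T_m$, $\tilde T^m$ of two complementary isotropic subspaces, with
$\langle T_m,\tilde T^n\rangle=\delta^n_m$. The subspaces need not be
subalgebras. The fields are a group element $l$ near the identity, spectators
$x^i$, and $r$ multipliers $p^m$ with a worldsheet index $+$. For a
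$\fd$-valued $A$ put
\[
j=l^{-1}(\pa_-+A)l=j^mT_m+\tilde\jmath_m\tilde T^m,\qquad
\xi_+=(p^m,\pa_+x^i),\qquad \xi_-=(j^m,\pa_-x^i).
\]
Given a matrix $E_{AB}(x)$ with $E+E^{\rm T}$ invertible, define
\begin{equation}\label{PL}
S_{\rm PL}=I[l]+\int\left[-\langle A,\pa_+l\,l^{-1}\rangle
+p^m\tilde\jmath_m+\xi_+^AE_{AB}\,\xi_-^B\right].
\end{equation}
Here $I$ is the WZW action, whose variation is
$\int\langle\delta l\,l^{-1},\pa_-(\pa_+l\,l^{-1})\rangle$. At $A=0$ this is
the model of \cite{TvU}. Under $\delta l=cl$, together with (\ref{gauge}) for
$A$ and $c$, the current $j$ is invariant and
\begin{equation}\label{clanom}
\delta S_{\rm PL}=\int\langle c,\pa_+A\rangle .
\end{equation}
So (\ref{PL}) becomes gauge invariant when $A$ and $c$ are restricted to a
Lagrangian (maximally isotropic) subalgebra $\fh\subset\fd$.

\subsection{The Classical Dual}

In the first case put $\fh=\fg$. Suppose that $\fh$ acts freely near a chosen
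point in the space of scalars, $(X,\lambda)$ or $(l,x)$. Let $y$ be
coordinates on a slice through this point, and write a nearby point as
$h=e^\phi$ acting on the slice. Set $a=h^{-1}(\pa_-+A)h$, and in the first
case also $p=h^{-1}(\pa_++A_+)h$. By gauge invariance both actions become
\begin{equation}\label{first}
\int\left[e_{ab}\,\pa_+y^a\pa_-y^b+p^mN_{mb}\,\pa_-y^b
+\pa_+y^aN'_{an}a^n+p^mM_{mn}a^n\right],
\end{equation}
with coefficients that depend only on $y$. We call the model \textbf{regular}
if $M$ is invertible at the chosen point. Eliminating $p$ and $a$ then gives
the classical dual
\begin{equation}\label{dual0}
\hE^0=e-N'M^{-1}N .
\end{equation}

For (\ref{NA}), $M_{mn}=E(k_m,k_n)+\lambda_kf^k_{mn}$. An element of $\fg$
that fixes $(X,\lambda)$ lies in the kernel of $M$. Invertibility of $M$
therefore implies the freeness we assumed, and the action on $X$ alone may
have isotropy.

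For (\ref{PL}), the different choices of $\fh$ give the mutually dual
Poisson-Lie models. We work near $l=1$; other points are reached by
conjugating $\fh$. For example, $\fd=\fg\ltimes\fg^*$, $\fh=\fg$ and the slice
$l=\exp(\lambda_m\tilde T^m)$ give $M_{mn}=E_{mn}+\lambda_kf^k_{mn}$ and the
dual action of \cite{Ty}.

We shall need one more classical fact. After $p$ and $a$ are eliminated from
(\ref{PL}),
\begin{equation}\label{frames}
\xi^A_\pm=U^A_{\pm a}(y)\,\pa_\pm y^a,\qquad\mbox{with $U_\pm$ invertible.}
\end{equation}
Indeed, if $\xi_-=0$, the equation of $p$ gives $j=0$, so
$\pa_-l\,l^{-1}\in\fh$. If $\xi_+=0$, the equation of $a$ gives
$\pa_+l\,l^{-1}\in\fh^\perp=\fh$. Since $l$ lies on a slice transverse to the
orbits, the corresponding $\pa_\pm y$ vanishes in each case.

\section{Conformal Invariance and Sigma-Models}\label{conf}

\subsection{Actions and Subtractions}

We use the Batalin-Vilkovisky formalism \cite{BBH}. The quantum fields are
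scalars $Y^I$ and fields $p^m$ with a lower index $+$, of either statistics.
Their antifields $Y^*$ and $p^*$ carry the indices $+-$ and $-$. The dimension
of a variable is the number of its indices, and $R$ carries $+-$. A
\textbf{local functional} is a density with exactly one $+$ and one $-$,
modulo total derivatives. Its coefficients are smooth functions of $Y$.

An odd nilpotent operator $\delta$ acts on the external fields. On the
worldsheet metric it is a Weyl transformation with odd parameter $\omega$, so
that $\delta R\propto\pa_+\pa_-\omega$. We work to first order in $\omega$
throughout. When the gauge fields and $c$ are external, $\delta$ acts on them
by (\ref{gauge}). Functionals of the external fields alone are called
$c$-numbers.

An \textbf{action} is a series in $\hbar$ of even local functionals of ghost
number zero. Its classical term, without antifields and external fields, is
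\[
\int\left[e_{IJ}\,\pa_+Y^I\pa_-Y^J+p^mN_{mJ}\,\pa_-Y^J\right].
\]
We require this term to be \textbf{non-degenerate}: the one-forms $N_m$ are
independent, and the symmetric part of $e$ is non-degenerate on their common
kernel. Both (\ref{NA}), with $p=A_+$, and (\ref{PL}) near $l=1$ have this
property at $A=0$. In each case the form induced on the kernel is the
symmetric part of $E$.

Substituting $p=\pa_+w$ gives an ordinary $\sigma$-model for $(Y,w)$, whose
kinetic matrix is invertible by non-degeneracy. The contraction of
$N_m\pa_-Y$ with $Y$ vanishes and its contraction with $\pa_+w$ is a delta
function. Hence the propagators of $(Y,\pa_+w)$ invert the kinetic operator of
$(Y,p)$, and we may use the Feynman rules of this $\sigma$-model.

We regularize by adding $d-2$ flat directions, on which the external fields
do not depend \cite{BM,Lu}. Each pair $\pa_+\otimes\pa_-$ in a vertex is
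supplemented by the contraction of the extra derivatives, so that its
symmetric part becomes $d$-dimensional. Ultraviolet poles are minimally
subtracted, and free determinants are dropped. Infrared divergences are
avoided as in causal perturbation theory, by switching off the interaction
outside a bounded region. All identities are read inside that region, where
local terms do not depend on the switching.

Let $\Gamma[S]$ be the renormalized one-particle-irreducible (1PI) functional.
Its derivative with respect to $S$ in the direction $O$ is the insertion
$O\cdot\Gamma=O+O(\hbar)$. We take three facts from renormalization theory.

\begin{description}
\item[(P1) Quantum action principle] \cite{QAP,curved}. There is a local
functional $\cQ(S)$ of ghost number one such that
\begin{equation}\label{QAP}
\delta\Gamma+\half(\Gamma,\Gamma)=\cQ(S)\cdot\Gamma,\qquad
\cQ(S)=\delta S+\half(S,S)+O(\hbar).
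\end{equation}
This requires local subtractions and propagators that invert the kinetic
operator. It does not require an invariant regulator. The Weyl variation is
local because the subtractions for two conformally related metrics renormalize
the same free theory, and so differ by local counterterms.

\item[(P2) Locality on the target] \cite{Fr,BM}. Each order of $\cQ(S)$ is a
polynomial in the inverse kinetic matrix and in finitely many derivatives of
the coefficients of $S$. It is independent of the expansion point, and
covariant under constant linear changes of $Y$ and of $p$. It is also
independent of how constant quadratic terms are divided between propagators
and vertices, since such vertices only re-expand the inverse kinetic matrix.

\item[(P3) Scalar fields have no anomalies] \cite{BM}. If all quantum fields
are scalars, then $\cQ(S)-\delta S-\half(S,S)$ is proportional to $\omega$.
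The reason is that the continuation to $d$ dimensions commutes with point
transformations of $Y$ and with external gauge transformations.
\end{description}

Let $Q_S$ be the derivative of $\cQ$ at $S$, and $\cQ''_S$ its second
derivative. The operator $\delta+(\Gamma,\,\cdot\,)$ annihilates the left side
of (\ref{QAP}). By the derivative of (\ref{QAP}), it takes $O\cdot\Gamma$ to
$(Q_SO)\cdot\Gamma$. Since insertion is injective, we obtain the consistency
condition \cite{curved} and its derivative:
\begin{equation}\label{WZ}
Q_S\,\cQ(S)=0,\qquad Q_S^2\Psi=\pm\,\cQ''_S\bigl(\Psi,\cQ(S)\bigr).
\end{equation}
Here $Q_S=s+O(\hbar)$, where $s=\delta+(S_0,\,\cdot\,)$ and $S_0$ is the
classical term of $S$. For a $c$-number $O$ we have $\cQ(S+O)=\cQ(S)+\delta O$,
so $\cQ''_S(\,\cdot\,,O)=0$. The signs of antifield terms are always chosen so
that $s$ reproduces the stated gauge transformations.

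\subsection{The Weyl Anomaly}

For the model (\ref{sigma}), the field equation can be used to remove
$\pa_+\pa_-y$ from $\cQ$. This gives a unique decomposition
\begin{equation}\label{defB}
\cQ(S[u])=\int\omega\Bigl(\cB[u]+V^a\frac{\delta S}{\delta y^a}\Bigr),\qquad
\cB[u]=\bb_{ab}\,\pa_+y^a\pa_-y^b+\bb^\Phi R .
\end{equation}
The $\bb$'s are the usual Weyl anomaly coefficients \cite{weyl}. By (P3) they
are tensors, and they depend on $b$ only through $H=db$. The background is
\textbf{conformal} if $\cB[u]=\kappa R$ with constant $\kappa$. Its central
charge is then the dimension of the target plus a fixed multiple of
$\kappa/\hbar$. Up to diffeomorphisms and gauge transformations of $b$, the
renormalization group flow is $dE_{ab}/d\tau=\bb_{ab}$.

We use the formalism in three regimes.
\begin{itemize}
\item \textbf{Local:} the worldsheet metric and $\omega$ are arbitrary.
\item \textbf{Chiral:} $R=0$ and $\pa_+\omega=0$.
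\item \textbf{Rigid:} $R=0$ and $\omega$ is constant. The couplings may depend
on a parameter $\tau$, and $\delta$ includes the term $-\omega\pa_\tau$.
\end{itemize}
The restrictions are preserved by $\delta$, so (\ref{WZ}) holds in each regime.

A map between backgrounds is called \textbf{local} if, at each order in
$\hbar$, its value at a point is a smooth function of the point and of
finitely many derivatives of its argument at the corresponding point. Our maps
are defined near a regular point, for backgrounds whose classical term is
close to a given one. These neighbourhoods do not depend on the order.

\section{Calculating the Beta-Functions}\label{beta}

The derivation has three parts.
\begin{enumerate}
\item Any anomaly-free quantization of a regular gauged model reduces to a
$\sigma$-model with the same Weyl anomaly (section \ref{reduc}).
\item Quantizing the ghosts and the gauge field adds only an explicit one-loop
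anomaly (section \ref{gaug}).
\item The models (\ref{NA}) and (\ref{PL}) can be quantized in an external
gauge field with control of their anomalies (sections \ref{secNA} and
\ref{secPL}).
\end{enumerate}

\subsection{Two Tools}

The first tool is the standard removal of contractible pairs \cite{BBH}.

\begin{lemma}\label{pairs}
Let $s^2=0$. Suppose that the variables can be chosen as pairs $(f,sf)$,
ranging over a star-shaped domain, together with other variables whose
$s$-transforms do not involve the pairs. Let $\pi$ set the pairs to zero. Then
$\pi s=s\pi$, and there is an operator $\sigma$ on local functionals with
\[
s\sigma+\sigma s=1-\pi,\qquad \sigma\pi=0 .
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the odd derivation that sends $sf$ to $f$, annihilates the
remaining variables and commutes with $\pa_\pm$. Then $s\rho+\rho s$ generates
the rescaling of the pairs. Put
$\sigma O=\int_0^1\frac{dt}{t}(\rho O)(tf,t\,sf)$. This commutes with total
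derivatives and has the stated properties.
\end{proof}

The second tool is the quantum version of a canonical transformation.

\begin{lemma}\label{flow}
Let $\Psi_t$, $0\le t\le1$, be $\omega$-independent local functionals of ghost
number $-1$. Suppose that their classical terms generate invertible local
canonical transformations, along which the classical term of $S$ stays
non-degenerate. Then the equation
\begin{equation}\label{floweq}
dS_t/dt=Q_{S_t}\Psi_t
\end{equation}
takes $S$ to an action $S'$ with $\cQ(S')=L\,\cQ(S)$. The linear operator $L$
is the classical transformation up to $O(\hbar)$, and it fixes $c$-numbers.
\end{lemma}

\begin{proof}
At lowest order (\ref{floweq}) is the classical flow. At each higher order in
$\hbar$ or $\omega$ it is the same linear equation with a source built from
lower orders. The source is well defined by (P2) and non-degeneracy. The
solution is found by transporting the source with the classical flow and
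integrating over $t$.

By (\ref{WZ}), $P_t=\cQ(S_t)$ obeys
\[
dP_t/dt=Q^2_{S_t}\Psi_t=\pm\,\cQ''_{S_t}(\Psi_t,P_t).
\]
This is linear and homogeneous in $P_t$, its classical part is the antibracket
with $\Psi_t$, and its right side vanishes on $c$-numbers. We take $L$ to be
its solution operator.
\end{proof}

\subsection{Reduction to a Sigma-Model}\label{reduc}

The classical master action of a gauged model is
\begin{equation}\label{master}
\Sigma_0=S_{\rm inv}+\int\sum_\varphi\varphi^*\delta\varphi ,
\end{equation}
where $S_{\rm inv}$ is (\ref{NA}) or (\ref{PL}), and $\varphi$ runs over all
fields including $A$ and $c$. We choose the light-cone gauge $A=0$. This means
that $\bar c\equiv A^*$ is treated as a quantum field of type $p$, and $A$ as
its antifield. The ghost kinetic term is $-\bar c\,\pa_-c$, so $\Sigma_0$ is
non-degenerate.

For a density $\Theta$ of ghost number zero, let $\hat\Theta$ be the result of
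setting $\phi$, the ghosts and all starred variables to zero, and eliminating
$p$ and $a$ by their classical equations.

\begin{lemma}\label{reduction}
In any of the three regimes, let $\Sigma$ be an action whose classical term at
$\omega=0$ is (\ref{master}) for a regular model. Suppose that $\cQ(\Sigma)$
vanishes at $\omega=0$. Then $\Sigma|_{\omega=0}$ determines locally a
background $\hu$, with $\hE=\hE^0+O(\hbar)$, that has the following property.
If
\begin{equation}\label{hyp}
\cQ(\Sigma)=\int\omega\,(\kappa R+\hbar^n\Theta)+O(\hbar^{n+1})
\end{equation}
with constant $\kappa$ and $1\le n\le\infty$, then for some vector field $V$
\begin{equation}\label{concl}
\cQ(S[\hu])=\int\omega\Bigl(\kappa R+\hbar^n\hat\Theta
+V^a\frac{\delta S[\hu]}{\delta y^a}\Bigr)+O(\hbar^{n+1}).
\end{equation}
\end{lemma}

\begin{proof}
\emph{(i) The classical action.} Pass to the coordinates $(\phi,y)$, and
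define
\[
\tilde p=pM+\pa_+y\,N',\qquad \tilde A=h^{-1}Ah,\qquad \psi=s\phi,\qquad
\theta=h^{-1}dh+M^{-1}N\,dy .
\]
The field $\psi$ is linear in $c$ and equals $c$ at $\phi=0$. Completing the
square in (\ref{first}) gives
\begin{equation}\label{square}
S_{\rm inv}=S[\hE^0]+\int\tilde p\,(\tilde A+\theta_-),
\end{equation}
where $y$, $\tilde p$ and $\tilde A+\theta_-=a+M^{-1}N\pa_-y$ are gauge
invariant.

Each of these substitutions is a constant affine map followed by one that is
joined to the identity, near the chosen point, by a straight path of
invertible substitutions. We extend them canonically to the antifields. They
preserve the condition $A=0$ and act invertibly on the quantum fields, so they
preserve non-degeneracy. The kernel of $\theta$ projects isomorphically onto
the $y$ directions. Hence (\ref{square}) shows that the symmetric part of
$\hE^0$ is non-degenerate.

Next replace $\tilde A$ by $A_t=\tilde A+t(\theta_--\pa_-\phi)$, for
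$0\le t\le1$. Then
\[
\tilde A+\theta_-=A_t+(\theta_t)_-,\qquad
\theta_t=(1-t)\theta+t\,d\phi,\qquad sA_t=-s(\theta_t)_- .
\]
With the antifields, including $A_t$, set to zero, the action is
\[
S[\hE^0]+\int\left[\tilde p\,(\theta_t)_--\bar c\;s(\theta_t)_-\right].
\]
At $\phi=0$ the $d\phi$ component of $\theta_t$ is the unit matrix, so this is
non-degenerate for all $t$. At $t=1$ the master action is $S[\hE^0]+S_q$,
where
\begin{equation}\label{quartet}
S_q=\int\left[\tilde p\,(\pa_-\phi+A_1)-\bar c\,\pa_-\psi+\phi^*\psi\right]
\end{equation}
is free and does not contain $y$. Up to signs, its eight sets of variables
form the four $s$-pairs
\[
(\phi,\ \psi),\qquad(\bar c,\ \tilde p),\qquad
(\tilde p^*,\ A_1+\pa_-\phi),\qquad(\psi^*,\ \phi^*+\pa_-\bar c).
\]
Lemma \ref{pairs} therefore applies, with $\pi$ projecting onto functionals of
$y$, $y^*$, $R$ and $\omega$. Since $S_q$ is free, decoupled and solves the
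classical master equation, $\cQ(S+S_q)=\cQ(S)$ for every action $S$ of $y$ and
$y^*$.

We apply Lemma \ref{flow} along all these paths. It turns $\Sigma$ into an
action $\Sigma'$ with classical term $S[\hE^0]+S_q$ at $\omega=0$.

\emph{(ii) The corrections at $\omega=0$.} Suppose that for some $k\ge1$
\[
\Sigma'=S[\hu]+S_q+\hbar^k\Delta+O(\hbar^{k+1}).
\]
At $\omega=0$, $\cQ$ vanishes on $\Sigma'$ by Lemma \ref{flow}, and on
$S[\hu]+S_q$ by (P3). Thus $s\Delta=0$ and $\Delta=\pi\Delta+s\sigma\Delta$.
The functional $\pi\Delta$ has ghost number zero, so it does not contain $y^*$
and has the form (\ref{sigma}). We absorb it into $\hu$. We remove the other
term by Lemma \ref{flow} with $\Psi=-\hbar^k\sigma\Delta$, for which
$L=1+O(\hbar^k)$. This raises $k$ by one.

Each order of $\hu$ involves finitely many operations. By (P2), and because
$\sigma$ preserves the Taylor degree in the pairs, it depends only on finitely
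many derivatives of the coefficients of $\Sigma$ at $\phi=0$. So $\hu$ is
local.

\emph{(iii) The terms linear in $\omega$.} We have reached
$\Sigma'=S[\hu]+S_q+\Lambda$, with $\Lambda$ linear in $\omega$. Let $Q$ be the
derivative of $\cQ$ at $S[\hu]+S_q$. By Lemma \ref{flow} and (\ref{hyp}),
\begin{equation}\label{lin}
\cQ(S[\hu])+Q\Lambda=\int\omega\,(\kappa R+\hbar^n\Theta')+O(\hbar^{n+1}),
\end{equation}
where $\Theta'$ is $\Theta$ in the new variables and $\pi\Theta'=\hat\Theta$.
Two kinds of terms in $\Lambda$ are harmless. A $Q$-exact term drops out,
because (\ref{WZ}) gives $Q^2=0$ on functionals linear in $\omega$. A term
$\int\omega V^ay^*_a$ contributes exactly a field equation term, by (P3).

Suppose that $\Lambda=\hbar^k\Lambda_k+O(\hbar^{k+1})$ up to harmless terms,
with $k<n$. Then (\ref{lin}) shows that $s\Lambda_k$ does not contain the
pairs. Hence $\sigma s\Lambda_k=0$ and
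$\Lambda_k=\pi\Lambda_k+s\sigma\Lambda_k$. By ghost number and dimension,
$\pi\Lambda_k$ has the form $\int\omega V^ay_a^*$. The other term is $Q$-exact
up to higher orders. We can therefore raise $k$ to $n$.

For $n=\infty$ this proves (\ref{concl}). For finite $n$, apply $\pi$ to
(\ref{lin}) and note that $\pi s\Lambda_n=s\pi\Lambda_n$ is again a field
equation term.
\end{proof}

The construction commutes with setting $R=0$. So $\hE$ is the same in every
regime in which it is defined, and the local regime also supplies a dilaton.

We now spell out (\ref{concl}) for $\cQ(\Sigma)=0$ in the two flat regimes. In
the rigid regime, $(\bb_{ab}-\pa_\tau\hE_{ab})\pa_+y^a\pa_-y^b$ is a total
derivative modulo the field equation. This means that
\begin{equation}\label{rigid}
\bb_{ab}[\hE]=\pa_\tau\hE_{ab}+(\mathcal L_V\hE)_{ab}+(d\varpi)_{ab}
\end{equation}
for some vector field $V$ and one-form $\varpi$. The operators $L$ and $Q$ act
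on $\omega$-linear terms at fixed $\tau$. To get (\ref{rigid}) at $\tau=0$ it
is therefore enough that the $\omega$-linear part of $\cQ(\Sigma)$ vanishes at
$\tau=0$.

In the chiral regime, $\omega O$ is a total derivative exactly when $O$ is a
total $\pa_+$ derivative. So $\bb_{ab}\pa_+y^a\pa_-y^b$ equals
$\pa_+(W_b\pa_-y^b)$ modulo the field equation, for some one-form $W$. Write
that equation as $\pa_+\pa_-y^c+\Omega^c_{ab}\pa_+y^a\pa_-y^b=0$, where
$\Omega$ is the connection with torsion of $\hE$. Then
\begin{equation}\label{chiral}
\bb_{ab}[\hE]=\pa_aW_b-\Omega^c_{ab}W_c\equiv\hat\nabla_aW_b .
\end{equation}
A dilaton would only shift $W$ by a gradient.

\subsection{The Gauge Sector}\label{gaug}

Consider a free fermionic system $\int p\,(\pa_-+A)Y$, with $Y$ in a
representation $\rho$ and $A$ external. Let $\hbar\Gamma_\rho[A]$ be its
one-loop functional. Its variation is the familiar anomaly, whose form follows
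from (P1) and power counting:
\begin{align}
\delta\Gamma_\rho&=\cA_\rho=\gamma_1\int\tr_\rho(c\,\pa_+A)+\cA'[\tr_\rho],
\label{anom}\\
\cA'[\chi]&=\int\left[\gamma_2\,\chi(c)R+\gamma_3\,\omega\,\chi(\pa_+A)\right].
\nonumber
\end{align}
The constants $\gamma_i$ are universal, and we shall not need their values. A
bosonic system has the opposite anomaly.

Let $\chi$ be any character, that is, a linear form vanishing on commutators.
Then $\cA'[\chi]$ is $\delta$-closed, since it is the part of $\delta\Gamma_\chi$
linear in $\chi$. It vanishes in the chiral and rigid regimes. The first term
of (\ref{anom}) is $\delta$-closed for any invariant symmetric form in place
of the trace.

The gauge sectors of our two models are
\[
S_{\rm gh}=\int\left[\bar c\,\delta A+c^*\delta c\right],\qquad
S_{\rm BF}=S_{\rm gh}+\int\left[\lambda_mF^m+A_+^*\delta A_+
+\lambda^*\delta\lambda\right].
\]
Let $S_m$ be an action for matter fields, with $A$ and $c$ external. In the
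second case it may also depend on external $A_+$ and $\lambda^*$. We define
$\delta\lambda^*=(S_{\rm BF},\lambda^*)$, which is $\pm F$ plus a gauge
rotation of $\lambda^*$.

\begin{lemma}\label{gauging}
With the gauge sector quantized on the left and external on the right,
\begin{align}
\cQ(S_m+S_{\rm gh})&=\cQ(S_m)+\hbar\,\cA_{\ad},\label{g1}\\
\cQ(S_m+S_{\rm BF})&=\cQ(S_m)+2\hbar\,\cA'[\tr_{\ad}].\label{g2}
\end{align}
\end{lemma}

\begin{proof}
By (P2) we may treat the quadratic mixing of $A_+$ with matter as a vertex.
The gauge sector then has only the propagators $\langle c\,\bar c\rangle$ and
$\langle A_+\lambda\rangle$. Orient them towards $\bar c$ and $\lambda$.

In a 1PI graph an oriented line can end only on one of the vertices
$\bar c\,[A,c]$, $\lambda[A_+,A]$ and $\lambda^*\delta\lambda$. Each has one
incoming leg, one outgoing leg and no other quantum leg, and both legs must be
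internal. So a path that follows the arrows never stops. Since no vertex has
two incoming legs, the path is a closed loop, and this loop is the whole
graph. The vertex $\lambda^*\delta\lambda$ cannot occur in it, because it turns
a bosonic line into a ghost line and no vertex does the reverse.

Writing $S_g$ for $S_{\rm gh}$ or $S_{\rm BF}$, we conclude that
\[
\Gamma[S_m+S_g]=\Gamma[S_m]+S_g+\hbar\Gamma_1[A],
\]
where $\Gamma_1=\Gamma_{\ad}$ in the first case and
$\Gamma_1=\Gamma_{\ad}-\Gamma_{\ad^*}$ in the second. For the same reason,
operators that contain neither $\bar c$ nor $\lambda$ have the same insertions
in the two theories.

Now substitute this into (\ref{QAP}). We have $(S_g,S_g)=0$, and
$(S_g,\,\cdot\,)$ acts on the other two terms as the gauge part of the
external $\delta$. The brackets of $\Gamma_1$ with itself and with
$\Gamma[S_m]$ vanish. Therefore $\cQ(S_m+S_g)=\cQ(S_m)+\hbar\,\delta\Gamma_1$.
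Finally, the quadratic traces of $\ad$ and $\ad^*$ are equal and their linear
traces are opposite, which gives (\ref{g2}).
\end{proof}

\subsection{Non-Abelian Duality}\label{secNA}

Take the original model in an external gauge field,
\[
S_m=\int\left[E_{ab}D_+X^aD_-X^b+\Phi R+X^*_a\,c^mk_m^a\right].
\]
By (P3), $\cQ(S_m)=\int\omega\Theta$, and on $\omega$-linear terms $Q_{S_m}$ is
exactly $\delta+(S_m,\,\cdot\,)$. By (\ref{WZ}), $\Theta$ is closed under this
operator. Power counting gives $\Theta=\Theta_0+X^*_ac^mw^a_m(X)$, with no
ghosts or antifields in $\Theta_0$.

Adding a term $\int\omega V^aX^*_a$ to $S_m$, we remove $\pa_+\pa_-X$ from
$\Theta_0$. The only term with $\pa_+\pa_-X$ in the variation of $\Theta$ is
then proportional to $c^mw^a_mg_{ab}\pa_+\pa_-X^b$. So $w=0$ and $\Theta_0$ is
gauge invariant. Hence
\[
\Theta=\bb_{ab}D_+X^aD_-X^b+\bb^\Phi R+\mu_m(X)F^m ,
\]
with $\mu$ equivariant. Setting $A_\pm=0$ identifies the first two
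coefficients with those of (\ref{defB}). The last term is the variation of
$\pm\lambda^{*m}\mu_m$, so we cancel it by adding
$\mp\int\omega\lambda^{*m}\mu_m$ to $S_m$.

With these additions, $\Sigma=S_m+S_{\rm BF}$ has the classical term
(\ref{master}), and Lemma \ref{gauging} gives the exact formula
\begin{equation}\label{exactNA}
\cQ(\Sigma)=\int\omega\left(\bb_{ab}D_+X^aD_-X^b+\bb^\Phi R\right)
+2\hbar\,\cA'[\tr_{\ad}] .
\end{equation}
This leads to our first main result.

\begin{theorem}\label{thmNA}
Let $u=(E,\Phi)$ be invariant under $\fg$, possibly with isotropy, and work
near a point where $E(k_m,k_n)+\lambda_kf^k_{mn}$ is invertible. There is a
local map $E\mapsto\hE=\hE^0+O(\hbar)$ with the following properties.
\begin{itemize}
\item[(a)] It commutes with the renormalization group to all orders:
\begin{equation}\label{central}
\bb\bigl[\hE[E]\bigr]=\frac{d}{d\tau}\hE\bigl[E+\tau\bb[u]\bigr]\Big|_{\tau=0}
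+\mathcal L_V\hE+d\varpi .
\end{equation}
\item[(b)] If $f^n_{mn}=0$, there is also a local dilaton $\hat\Phi$ such that
$\cB[u]=\kappa R+O(\hbar^n)$, with constant $\kappa$, implies
$\cB[\hu]=\kappa R+O(\hbar^n)$ for any $n\le\infty$. In particular, conformal
backgrounds go to conformal backgrounds of the same central charge.
\item[(c)] For any $\fg$, if $\bb_{ab}[u]=0$, then
$\bb_{ab}[\hE]=\hat\nabla_aW_b$ to all orders, for some one-form $W$.
\end{itemize}
\end{theorem}

\begin{proof}
Define $\hu$ by applying Lemma \ref{reduction} to $\Sigma$. For (a), use the
rigid regime and the invariant backgrounds $E+\tau\bb[u]$. Then $\cA'$
vanishes, and at $\tau=0$ the new term $-\omega\pa_\tau\Sigma$ cancels the rest
of (\ref{exactNA}). So (\ref{rigid}) applies.

For (b), $\cA'$ is absent in the local regime. Compare (\ref{concl}) with the
unique decomposition (\ref{defB}), and note that the two targets have the same
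dimension. For (c), (\ref{exactNA}) vanishes in the chiral regime, so
(\ref{chiral}) applies.
\end{proof}

Part (c) shows that the form of the extra term found at one loop in \cite{Ty}
persists to all orders.

\subsection{Poisson-Lie Duality}\label{secPL}

Here we quantize (\ref{PL}) once, with external $A$ and $c$ valued in all of
$\fd$, and choose $\fh$ afterwards. Fix a character $\chi$ of $\fd$, for
instance $\chi=0$, and put $u=(E_{AB}(x),\Phi(x))$. We look for an action
\[
S_m[u]=S_{\rm PL}+\int\left[\Phi R+l^*\cdot cl\right]+O(\hbar)
\]
whose anomaly at $\omega=0$ is given by the $\delta$-closed $c$-number
\begin{equation}\label{target}
\cA=\int\langle c,\pa_+A\rangle
-\frac{\hbar\gamma_1}{2}\int\tr_{\fd}(\ad\,c\;\ad\,\pa_+A)
-\hbar\,\cA'[\chi].
\end{equation}
This choice suits all Lagrangian subalgebras at once. As an $\fh$-module,
$\fd/\fh\cong\fh^*$, so the Killing form of $\fd$ restricts to twice that of
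$\fh$. For $A$ and $c$ in $\fh$ we therefore have
\begin{equation}\label{cancel}
\cA+\hbar\,\cA_{\ad_\fh}=\hbar\,\cA'\bigl[\tr_{\ad_\fh}-\chi|_\fh\bigr].
\end{equation}
We call $\fh$ \textbf{admissible} if $\tr_{\ad_\fh}=\chi|_\fh$. For $\chi=0$
this says that $\fh$ has traceless structure constants.

\paragraph{Existence of $S_m$.} By (\ref{clanom}) the anomaly is correct at the
classical level. Since it is a $c$-number, $s^2=0$. Write $l=e^\varphi$. We
replace $c$ by $s\varphi$ and $A$ by $j$, and refer $l^*$ to the variations
$\delta l=l\zeta$, which commute with the gauge transformations. Then $j$, $x$
and $p$ are $s$-closed. Up to signs,
\begin{equation}\label{eoms}
sp^*_m=\tilde\jmath_m+E_{mB}\xi_-^B,\qquad
sl^*=\pa_+j-\pa_-K+[K,j],\qquad
sx^*_i=\frac{\delta S_{\rm PL}}{\delta x^i},
\end{equation}
where $K=p^mT_m+\xi_+^AE_{An}\tilde T^n$. The right sides contain only $j$, $x$
and $p$. So Lemma \ref{pairs} applies to the pairs $(\varphi,s\varphi)$.

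Suppose that $\cQ(S_m)=\cA+\hbar^k\Delta+O(\hbar^{k+1})$ at $\omega=0$. Since
$\delta\cA=0$, (\ref{WZ}) gives $s\Delta=0$. No variable outside the pairs has
positive ghost number, so $\pi\Delta=0$ and $\Delta=s\sigma\Delta$. The
counterterm $-\hbar^k\sigma\Delta$ removes it. By induction we obtain $S_m[u]$,
local in $u$, such that $\cQ(S_m)-\cA$ is linear in $\omega$.

\paragraph{The Weyl anomaly of $S_m$.} Let $\hbar^k\int\omega\Theta$ be the
lowest term of $\cQ(S_m)-\cA-\kappa\int\omega R$, starting with $\kappa=0$. By
(\ref{WZ}) it is $s$-closed. Any $s$-exact part can be removed by adding an
$\omega$-linear term to $S_m$. By Lemma \ref{pairs} we may thus assume that
$\Theta$ depends only on $j$, $x$, $p$ and $R$, and we may use the equations
(\ref{eoms}) freely.

The first of these eliminates $\tilde\jmath$. Put $Z^A=\pa_+\xi_-^A$. Modulo
bilinears in $\xi_+$ and $\xi_-$, the $T$ component of the second gives
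$\pa_-\xi_+^A=Z^A$. Its $\tilde T$ component and the third equation then give
$(E+E^{\rm T})Z=0$, so $Z$ is itself such a bilinear. We are left with
\begin{equation}\label{normal}
\Theta=\xi_+^AB_{AB}(x)\,\xi_-^B+B^\Phi(x)R .
\end{equation}

In the local regime, if $B_{AB}=0$ and $B^\Phi$ is constant, we absorb $B^\Phi$
into $\kappa$ and go to the next order. Otherwise we stop and set $n=k$. If we
never stop, we set $n=\infty$. Thus
\begin{equation}\label{parentW}
\cQ(S_m)=\cA+\int\omega\,(\kappa R+\hbar^n\Theta)+O(\hbar^{n+1}).
\end{equation}

In the rigid regime we use the couplings $E+\tau\cV$ and argue in the same way
at $\tau=0$. Adding $\hbar^kB_{AB}$ to $\cV_{AB}$ cancels (\ref{normal}),
through the term $-\omega\pa_\tau S_m$. So the induction never stops. It gives
a local $\cV[E]=O(\hbar)$ such that
\begin{equation}\label{parentR}
\cQ(S_m)=\cA\qquad\mbox{at }\tau=0 .
\end{equation}

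No subalgebra has been used so far. The quantities $\cV$, $\kappa$, $n$,
$B_{AB}$ and $B^\Phi$ depend only on $\fd$, $\chi$ and $u$. Our second main
result follows.

\begin{theorem}\label{thmPL}
For each Lagrangian subalgebra $\fh\subset\fd$ that gives a regular model,
there is a local map $E\mapsto\hE_\fh=\hE^0_\fh+O(\hbar)$ with the following
properties.
\begin{itemize}
\item[(a)] All these models are governed by one flow $\cV$, to all orders:
\begin{equation}\label{PLflow}
\bb\bigl[\hE_\fh[E]\bigr]
=\frac{d}{d\tau}\hE_\fh\bigl[E+\tau\cV[E]\bigr]\Big|_{\tau=0}
+\mathcal L_V\hE_\fh+d\varpi .
\end{equation}
\item[(b)] For admissible $\fh$ there is also a local dilaton, and
\begin{equation}\label{PLweyl}
\bb_{ab}[\hu_\fh]=\hbar^nU^A_{+a}B_{AB}U^B_{-b}+O(\hbar^{n+1}),\qquad
\bb^\Phi[\hu_\fh]=\kappa+\hbar^nB^\Phi+O(\hbar^{n+1}).
\end{equation}
If one admissible model is conformal, through a given order or to all orders,
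then so are the others, with the same central charge.
\item[(c)] If one admissible model is conformal to all orders, then every
model in the family, admissible or not, satisfies $\bb_{ab}=\hat\nabla_aW_b$
for some $W$.
\end{itemize}
\end{theorem}

\begin{proof}
Restrict $A$ and $c$ to $\fh$ and put $\Sigma=S_m+S_{\rm gh}$. By (\ref{g1})
and (\ref{cancel}), the ghosts cancel $\cA$ in the two flat regimes for every
$\fh$, and in the local regime for admissible $\fh$. Lemma \ref{reduction}
then defines $\hu_\fh$. Part (a) follows from (\ref{parentR}) and
(\ref{rigid}).

Equation (\ref{PLweyl}) follows from (\ref{parentW}), (\ref{concl}) and
(\ref{frames}). Since $U_\pm$ are invertible, for finite $n$ every admissible
model first fails to be conformal at order $\hbar^n$. This proves (b). Under
the hypothesis of (c) we therefore have $n=\infty$. Then $\cQ(\Sigma)=0$ in
the chiral regime for every $\fh$, and (\ref{chiral}) applies.
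\end{proof}

Other covariant schemes differ from ours by local redefinitions of the
background. Composing the duality maps with these redefinitions carries parts
(a) and (b) of both theorems to those schemes.

\section{Applications}\label{appl}

We return to the two examples of \cite{Ty}, and to the deformations related to
each.

\subsection{Non-Semi-Simple Groups}

The Bianchi V background of \cite{GRV} is
\[
ds^2=-dt^2+t^2\left[dx^2+e^{-2x}(dy^2+dz^2)\right],\qquad b=\Phi=0,\qquad
f^2_{12}=f^3_{13}=1 .
\]
It is flat, so $\bb=0$ to all orders. The symmetric part of $M$ is positive
for $t\ne0$, so every such point is regular. Already at one loop no dilaton
makes the dual conformal \cite{GRV,Ty}. Nevertheless, by Theorem
\ref{thmNA}(a) the corrected dual is scale invariant to all orders, and by (c)
its whole Weyl anomaly $\bb_{ab}$ has the form $\hat\nabla_aW_b$.

Next let $\fg$ have traceless structure constants, act freely and preserve a
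conformal background. Let it carry a non-degenerate 2-cocycle. Locally the
cocycle defines a closed invariant two-form, and adding a multiple of this
form to $b$ does not change $\bb$. The classical dual of the shifted background
is a homogeneous Yang-Baxter deformation of the original one \cite{HT,YB}. By
Theorem \ref{thmNA}(b), near its regular points this deformation has a
conformal completion to all orders in $\alpha'$. The first correction was
found in \cite{YB2}.

\subsection{WZW Models and Their Deformations}

Let $G$ be compact and simple. The $G\times G$ WZW model is conformal, and
locally its $b$-field can be chosen invariant under the free action of $G$
used in \cite{Ty}. Again $M$ has positive symmetric part. The one-loop
conformal invariance of the dual, checked in \cite{Ty}, therefore extends to
all orders. The corrected dual has the central charge of the $G\times G$
model.

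For Poisson-Lie duality take $\fd=\fg\oplus z\fg$ with $z^2=\epsilon$. The form
$\langle\,,\rangle$ is the coefficient of $z$ in the bilinear extension of the
positive invariant form of $\fg$. Let $T_m$ be orthonormal, $\tilde T^m=zT_m$
and $E_{mn}=e\,\delta_{mn}$ with $e>0$. For $\epsilon>0$ the subalgebra
$\fh=\fg$ gives the $\lambda$-model. For $\epsilon<0$ we have
$\fd\cong\fg^{\mathbb C}$, and its Iwasawa subalgebra gives the $\eta$-model
\cite{etalambda}. Every Lagrangian $\fh$ is regular here, because a non-zero
element of $\fh$ in the kernel of $M$ would have negative norm.

In exponential coordinates $G$ acts linearly on all fields, so the
construction of $\cV$ respects it. Hence $\cV_{mn}$ is proportional to
$\delta_{mn}$. Each order of $\cV$ involves finitely many Taylor coefficients
of the action at $l=1$. These are polynomial in $\epsilon$, while the kinetic
matrix there is independent of $\epsilon$. Rescaling the action and $z$ gives
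the symmetry $(e,\epsilon,\hbar)\to(te,\epsilon/t^2,t\hbar)$. It follows that
\begin{equation}
\frac{de}{d\tau}=\sum_{n\ge1}\hbar^ne^{1-n}P_n(\epsilon e^2),\qquad
\frac{d\epsilon}{d\tau}=0,
\end{equation}
with polynomials $P_n$ that are the same for both signs of $\epsilon$. Thus the
corrected $\eta$- and $\lambda$-models each have one running coupling, and
their flows are related by analytic continuation at every order. Corrected
geometries of this kind were found at two loops in \cite{HLT}, where a
symmetry argument for the renormalizability of the $\lambda$-model on an
enlarged field space was also given.

\section{Conclusions and Discussions}\label{fina}

Non-abelian and Poisson-Lie duality are compatible with the renormalization
group to all orders in $\alpha'$. The only obstruction to carrying conformal
invariance from one model to another is the trace of the structure constants.
It appears at one loop, and by Lemma \ref{gauging} no further obstruction
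arises at higher orders. In particular the $\zeta(3)\alpha'^3$ terms preserve
both dualities. This does not conflict with \cite{nogo}, since we make no
claim about an $O(D,D)$-covariant action for unrestricted backgrounds.

The results have definite limits. They concern formal series in $\alpha'$ and
neighbourhoods of regular points, and they do not assert that the dual
conformal field theories are isomorphic. Theorem \ref{thmNA} assumes that $b$
itself is invariant. Theorem \ref{thmPL} relates the members of a corrected
family and does not say when the family contains a conformal member. The
corrections are defined recursively, and we have not evaluated them or
compared their first term with \cite{BW,twonew}.

It remains to treat dressing cosets and worldsheet supersymmetry. It would
also be useful to determine the one-form $W$ of (\ref{chiral}) beyond one
loop, as a step towards the $\alpha'$-corrections of generalized supergravity.

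\begin{thebibliography}{99}\small

\bibitem{abelian} T.~Buscher, Phys.\ Lett.\ \textbf{B201} (1988) 466;
A.~Sen, Phys.\ Lett.\ \textbf{B271} (1991) 295;
M.~Ro\v{c}ek and E.~Verlinde, hep-th/9110053.

\bibitem{NAD} X.~de la Ossa and F.~Quevedo, hep-th/9210021;
A.~Giveon and M.~Ro\v{c}ek, hep-th/9308154.

\bibitem{KS} C.~Klim\v{c}\'{\i}k and P.~\v{S}evera, hep-th/9502122.

\bibitem{Ty} E.~Tyurin, ``On conformal properties of the dualized
sigma-models'', hep-th/9411242.

\bibitem{GRV} M.~Gasperini, R.~Ricci and G.~Veneziano, hep-th/9308112.

\bibitem{anom} E.~\'Alvarez, L.~\'Alvarez-Gaum\'e and Y.~Lozano,
hep-th/9403155; S.~Elitzur, A.~Giveon, E.~Rabinovici, A.~Schwimmer and
G.~Veneziano, hep-th/9409011.

\bibitem{HT} B.~Hoare and A.~A.~Tseytlin, arXiv:1609.02550.

\bibitem{gsugra} M.~Hong, Y.~Kim and E.~\'O~Colg\'ain, arXiv:1801.09567;
L.~Wulff, arXiv:1803.07391.

\bibitem{TvU} E.~Tyurin and R.~von Unge, ``Poisson-Lie T-duality: the
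path-integral derivation'', hep-th/9512025. See also A.~Alekseev,
C.~Klim\v{c}\'{\i}k and A.~A.~Tseytlin, hep-th/9509123.

\bibitem{PLone} R.~von Unge, hep-th/0205245;
G.~Valent, C.~Klim\v{c}\'{\i}k and R.~Squellari, arXiv:0902.1459;
K.~Sfetsos and K.~Siampos, arXiv:0904.4248;
P.~\v{S}evera and F.~Valach, arXiv:1810.07763.

\bibitem{twoold} L.~K.~Bal\'azs et al., hep-th/9704137;
G.~Bonneau and P.-Y.~Casteill, hep-th/0103260.

\bibitem{BW} R.~Borsato and L.~Wulff, ``Quantum correction to generalized
T-dualities'', arXiv:2007.07902.

\bibitem{twonew} F.~Hassler and T.~Rochais, arXiv:2007.07897 and
arXiv:2011.15130; T.~Codina and D.~Marqu\'es, arXiv:2007.09494.

\bibitem{HWZ} S.~Hronek, L.~Wulff and S.~Zacar\'{\i}as, arXiv:2206.10640.
See also W.~Baron and D.~Marqu\'es, arXiv:2009.07291;
A.~Gitsis, F.~Hassler and L.~Scala, arXiv:2607.05487.

\bibitem{nogo} S.~Hronek and L.~Wulff, arXiv:2012.13410;
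S.~W.~Hsia, A.~R.~Kamal and L.~Wulff, arXiv:2411.15302.

\bibitem{trans} ``Transcendental double field theory:
$\alpha'^{\,3}\zeta(3)$'', arXiv:2612.33789.

\bibitem{Sf} K.~Sfetsos, ``Gauged WZW models and non-abelian duality'',
hep-th/9402031.

\bibitem{gWZW} K.~Gaw\c{e}dzki and A.~Kupiainen, Nucl.\ Phys.\ \textbf{B320}
(1989) 625; D.~Karabali and H.~Schnitzer, Nucl.\ Phys.\ \textbf{B329} (1990)
649.

\bibitem{CS} P.~\v{S}evera, arXiv:1602.05126;
J.~Pulmann, P.~\v{S}evera and D.~Youmans, arXiv:2009.00509.

\bibitem{HLT} B.~Hoare, N.~Levine and A.~A.~Tseytlin, arXiv:1907.04737 and
arXiv:1910.00397.

\bibitem{BBH} G.~Barnich, F.~Brandt and M.~Henneaux, ``Local BRST cohomology
in gauge theories'', hep-th/0002245.

\bibitem{BM} P.~Breitenlohner and D.~Maison, Commun.\ Math.\ Phys.\
\textbf{52} (1977) 11.

\bibitem{Lu} M.~L\"uscher, Ann.\ Phys.\ \textbf{142} (1982) 359.

\bibitem{QAP} O.~Piguet and S.~Sorella, \emph{Algebraic Renormalization}
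(Springer, 1995); F.~Brennecke and M.~D\"utsch, arXiv:0705.3160 and
arXiv:0801.1408.

\bibitem{curved} S.~Hollands and R.~Wald, gr-qc/0103074;
S.~Hollands, arXiv:0705.3340; M.~B.~Fr\"ob, arXiv:1803.10235.

\bibitem{Fr} D.~Friedan, Ann.\ Phys.\ \textbf{163} (1985) 318.

\bibitem{weyl} A.~A.~Tseytlin, Nucl.\ Phys.\ \textbf{B294} (1987) 383;
H.~Osborn, Nucl.\ Phys.\ \textbf{B294} (1987) 595.

\bibitem{YB} R.~Borsato and L.~Wulff, arXiv:1609.09834 and arXiv:1806.04083.

\bibitem{YB2} R.~Borsato and L.~Wulff, arXiv:1910.02011;
R.~Borsato, A.~Vilar L\'opez and L.~Wulff, arXiv:2003.05867.

\bibitem{etalambda} C.~Klim\v{c}\'{\i}k, hep-th/0210095 and arXiv:1508.05832;
K.~Sfetsos, arXiv:1312.4560.

\end{thebibliography}

\end{document}
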